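\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{ipg}[thm]{}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ann}{ann}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Prime V-Rings without Faithful Simple Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A left V-ring is a ring whose simple left modules are
  injective. Fisher asked in 1974 whether a prime left V-ring must be
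  left primitive. Assuming Jensen's principle $\diamondsuit$, we
  construct a von Neumann regular counterexample, so a positive answer
  cannot be proved in ZFC. We also show that every counterexample has
  at least the cardinality of the continuum. For rings of cardinality
  $\aleph_1$, the question is therefore independent of ZFC.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A commutative ring is von Neumann regular precisely when its simple
modules are injective. For noncommutative rings the two conditions
differ, and a ring whose simple left modules are injective is called a
\emph{left V-ring}. Rings of either kind have zero Jacobson radical,
so their simple modules are faithful collectively. This paper is about
whether, for a prime ring, one simple module is enough.

For regular rings this was asked by Kaplansky. Fisher and
Snider~\cite{FiSn} gave a positive answer for countable rings, and Ara
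and Bell~\cite{AB} for algebras of countable dimension. In general the
answer is negative, as shown by Domanov~\cite{Do}; further examples are
due to Abrams, Bell, and Rangaswamy~\cite{ABR}. For V-rings the
question was raised by Fisher~\cite{Fi}: Is every prime left V-ring
left primitive? (It is often stated for right modules, which amounts
to passing to opposite rings.) Davvaz, Nazemian, and
Srivastava~\cite{DNS} give a positive answer when all simple modules
are $\Sigma$-injective, and the general case is recorded as open in
\cite{DNS} and \cite{RS}. We prove the following.

\begin{main}
  Assume $\diamondsuit$, and let $k$ be a countable algebraically
  closed field. There is a prime von Neumann regular $k$-algebra of
  cardinality $\aleph_1$ over which every simple left module is
  injective and no simple left module is faithful.
\end{main}

\noindent
This is contained in Theorem~\ref{thm:main}. The principle
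$\diamondsuit$ holds in the constructible universe, so if ZFC is
consistent, then it does not prove a positive answer to Fisher's
question. We do not obtain a counterexample in ZFC alone, and we do not
know if there is one. For an example of cardinality $\aleph_1$ an extra
axiom is unavoidable: by Theorem~\ref{thm:size} its existence implies
the continuum hypothesis.
\begin{equation*}
  \ast \ \ast \ \ast
\end{equation*}
Our use of $\diamondsuit$ follows Akemann and Weaver's counterexample
to Naimark's problem on $C^*$-algebras~\cite{AW}: one predicts a
maximal left ideal at a countable stage and arranges that it extends
uniquely from then on. Their construction rests on a homogeneity
theorem of Kishimoto, Ozawa, and Sakai~\cite{KOS}, and the limit of
inner automorphisms in Lemma~\ref{lem:step} is in the spirit of that
theorem. (A counterexample to Naimark's problem in ZFC has recently
been announced in~\cite{OA}.) The additional difficulty here is
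injectivity, which is a condition on all left ideals of the final
ring. As in the classical example of a one-sided V-ring
\cite[ch.~6]{Go}, we obtain it by making simple left modules equal to
full duals of right modules. The right modules are fixed at countable
stages, and the ring is then enlarged until their duals are simple.

\section{Injective simple modules}

\noindent
Throughout this section, $k$ is a countable algebraically closed
field. Algebras are unital $k$-algebras, and subalgebras contain the
unit. No axiom beyond ZFC is used before Theorem~\ref{thm:main}.

\begin{ipg}
  \label{basic}
  An algebra is \emph{matricial} if it is finite dimensional and
  semisimple, and \emph{locally matricial} if every finite subset lies
  in a matricial subalgebra. Let $R$ be locally matricial. Then $R$ is
  von Neumann regular, so every $R$-module is flat and every finitely
  generated one-sided ideal is generated by an idempotent; see
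  \cite[ch.~1]{Go}. For a right module $W$, the left module
  $W^*=\Hom_k(W,k)$ is therefore injective. If $L$ is a left ideal,
  then for every finite set of elements $w$ taken from $L$ and from
  subspaces of the form $WL$, there is one idempotent $e\in L$ with
  $we=w$ for all of them. The corresponding statement holds for right
  ideals.

  The endomorphism ring of a simple $R$-module is a division algebra
  that is algebraic over $k$, so it equals $k$. For $a\in R$ the
  algebra $k[a]$ is finite dimensional. By Fitting's lemma it contains
  an idempotent $\pi_a$ such that $a^d\pi_a=0$ for some $d$, the
  element $a+\pi_a$ is a unit, and $1-\pi_a$ belongs to $ak[a]$.
\end{ipg}

\begin{ipg}
  \label{dual}
  Let $A$ be a matricial algebra, $W$ a right and $M$ a left
  $A$-module, with a non-degenerate bilinear pairing $W\times M\to k$
  such that $\pair{wa}{y}=\pair{w}{ay}$. An \emph{$A$-dual pair}
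  consists of finite dimensional submodules $U'\subseteq W$ and
  $U\subseteq M$ on which the pairing is perfect. For such a pair,
  $U\otimes_k U'$ is isomorphic to $\End_k(U)$ as an $A$-bimodule.

  Any finite subsets of $W$ and $M$ lie in an $A$-dual pair. Indeed,
  let $Z\subseteq W$ be the submodule generated by the first set, and
  choose a finite dimensional submodule $U$ that contains the second
  set and separates the elements of $Z$. The map $W\to U^*$ is
  surjective, and it is injective on $Z$. Take for $U'$ a complement to
  its kernel that contains~$Z$.
\end{ipg}

The next lemma is used for both left and right modules.

\begin{lem}
  \label{lem:linear}
  Let $A$ be matricial and $p,p'\colon P\to Q$ be surjective
  homomorphisms of $A$-modules with $Q$ finite dimensional. Let
  $X\subseteq P$ be a finite dimensional submodule and
  $\sigma\colon X\to P$ an injective homomorphism with $p\sigma=p'|_X$.
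  Then $\sigma$ extends to an automorphism of $P$ with $p\sigma=p'$.
\end{lem}

\begin{proof}
  Set $X_0=X\cap\Ker p'$, and write $X=X_0\oplus X_1$ and
  $P=\Ker p'\oplus X_1\oplus T$. Define $\sigma$ on $T$ by lifting
  $p'|_T$ along $p$. Then $\sigma$ maps $X_1\oplus T$ isomorphically
  onto a complement to $\Ker p$. Finite dimensional $A$-modules cancel
  from direct sums, so $\Ker p'$ and $\Ker p$ are isomorphic. By a
  second cancellation, the embedding $\sigma\colon X_0\to\Ker p$
  extends to an isomorphism $\Ker p'\to\Ker p$.
\end{proof}

We now describe the data that are carried through the construction.

\begin{ipg}
  \label{frames}
  Let $R$ be locally matricial. A \emph{point} of $R$ is a pair
  $(W,m)$, where $W$ is a simple right module and $m\in W^*$, such that
  \begin{equation*}
    \m=\ann_R(m) \text{ is a maximal left ideal}
    \qquad\text{and}\qquad W\m=\Ker m\,.
  \end{equation*}
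  The submodule $M=Rm$ of $W^*$ is then simple, and evaluation is a
  non-degenerate pairing of $W$ with $M$. For a family of points
  $(W_i,m_i)$ we use the symbols $\m_i$ and $M_i$ accordingly. Such a
  family is a \emph{frame} if no $\m_i$ is finitely generated and
  \begin{equation*}
    W_i\m_j=W_i\quad\text{for all } i\ne j\,.
  \end{equation*}

  Given a frame of $R$, an \emph{admissible extension} is a locally
  matricial algebra $R'\supseteq R$, together with an extension to $R'$
  of the action on each $W_i$, such that $\ann_{R'}(m_i)$ equals
  $R'\m_i$ and is a maximal left ideal of $R'$. Note that the vector
  spaces $W_i$ and the functionals $m_i$ do not change. The family is
  then a frame of $R'$. The only thing to check is that $R'\m_i$ is not
  finitely generated. If it were, then it would be generated by an
  idempotent $e\in\m_i$, and one would have $\m_i=\m_ie=Re$.

  A composite of admissible extensions is admissible. So is the union
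  of a chain of them, because the union of a compatible chain of
  maximal left ideals is maximal. Note also that the union of a chain
  of prime rings is prime.
\end{ipg}

Three operations are needed. The first one produces a new point.

\begin{lem}
  \label{lem:point}
  Let $R$ be countable and locally matricial with a countable frame
  $(W_i,m_i)$. Let $\n$ be a maximal left ideal such that $R/\n$ is not
  isomorphic to any $M_i$. There is a point $(V,n)$ with
  $\ann_R(n)=\n$ and $V\m_i=V$ for all $i$.
\end{lem}

\begin{proof}
  Set $N=R/\n$ and $x_0=1+\n$. We construct idempotents
  $1=v_0,v_1,\dots$ with $v_{j+1}\in v_jRv_j$ and $v_jx_0=x_0$ such
  that
  \begin{itemize}
  \item[(a)] for each $x\in N$ one has $v_jx\in kx_0$ for $j\gg0$;
  \item[(b)] for each $i$ and $x\in M_i$ one has $v_jx=0$ for $j\gg0$;
  \item[(c)] for each $a\in\n$ one has $av_j=0$ for $j\gg0$.
  \end{itemize}
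  There are countably many requirements, and each persists once it is
  met. It thus suffices to meet one of them, starting from an
  idempotent $v$ with $vx_0=x_0$.

  In case (a) we may assume $vx\notin kx_0$. In cases (a) and (b) the
  density theorem then yields an element $b$ with $bx_0=x_0$ and
  $bvx=0$. Set $c=vbv$. The idempotent $1-\pi_c$ lies in
  $ck[c]\subseteq vRv$; it fixes $x_0$ and kills $x$. In case (c), let
  $e$ be an idempotent with $Re=Rav$. One has $e=ev$ and $ex_0=0$, so
  $v-ve$ is an idempotent in $vRv$ that fixes $x_0$, and $a(v-ve)=0$
  holds.

  Define $\lambda\in\Hom_k(N,k)$ by $v_jx=\lambda(x)x_0$ for $j\gg0$.
  One has $\lambda(x_0)=1$ and $\lambda v_j=\lambda$ for all $j$. Set
  $V=\lambda R$, and let $n\in V^*$ be evaluation at $x_0$. As $N$ is
  simple, one has $\ann_R(n)=\n$, and hence $V\n\subseteq\Ker n$. If
  $\lambda a$ is in $\Ker n$, then $v_ja\in\n$ holds for $j\gg0$, so
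  $\lambda a=\lambda v_ja$ is in $V\n$. In the same way, (b) yields
  $V=V\m_i$.

  It remains to see that $V$ is simple. If $\lambda a\ne0$, then choose
  $b$ with $\lambda(abx_0)=1$. For $j\gg0$ one has $v_jab-1\in\n$, so
  by (c) there is an $l$ with $v_jabv_l=v_l$. It follows that
  $\lambda=\lambda abv_l$ belongs to $\lambda aR$.
\end{proof}

The second operation makes the modules in a frame unfaithful.

\begin{lem}
  \label{lem:ideal}
  Let $R$ be countable, prime, and locally matricial with a countable
  frame $(W_i,m_i)$. There is a countable prime admissible extension
  $R'$ with a non-zero ideal $I$ such that $I\cap R=0$ and $W_iI=0$ for
  all $i$.
\end{lem}

\begin{proof}
  Let $v$ be a non-zero idempotent. Every non-zero left ideal
  $L\subseteq Rv$ contains a non-zero idempotent $e$, and then $ve$ is
  a non-zero idempotent in $L\cap vRv$. This applies to $L=Jv$ for a
  non-zero ideal $J$, as $R$ is prime. For $x\in M_i$ it also applies
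  to $L=\{b\in Rv\mid bx=0\}$. Indeed, if this left ideal were zero,
  then $M_i\cong Rv$ would be projective, and $\m_i$ would be finitely
  generated.

  Hence there are non-zero idempotents $v_j$ with $v_{j+1}\in v_jRv_j$
  such that every non-zero principal two-sided ideal contains one of
  them, and every element of every $M_i$ is killed by one of them. The
  elements $1-v_j$ generate a proper left ideal; let $\n$ be a maximal
  left ideal that contains it. The generator of $N=R/\n$ is fixed by
  every $v_j$, so $N$ is faithful and not isomorphic to any $M_i$. Let
  $(V,n)$ be the point provided by Lemma~\ref{lem:point}, and identify
  $N$ with $Rn$.

  The direct sums $\widetilde V=V^{(\NN)}$ and $\widetilde N=N^{(\NN)}$
  are non-degenerately paired. Regard $R$ and
  $I=\widetilde N\otimes_k\widetilde V$ as subspaces of
  $\End_k(\widetilde N)$. Then $R'=R+I$ is an algebra in which $I$ is
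  an ideal. Non-zero elements of $R$ have infinite rank, so $I\cap R=0$
  holds. As $\widetilde N$ is a faithful simple $R'$-module, $R'$ is
  prime. By \ref{dual}, every finite subset of $R'$ lies in a
  subalgebra $A+U\otimes_kU'$, where $A\subseteq R$ is matricial and
  $(U',U)$ is an $A$-dual pair. This subalgebra is isomorphic to
  $A\times\End_k(U)$, so $R'$ is locally matricial.

  Let $R'$ act on $W_i$ through $R'/I=R$. The annihilator of $m_i$ is
  the maximal left ideal $\m_i+I$. It equals $R'\m_i$, because
  $V\m_i=V$ implies $I\m_i=I$.
\end{proof}

The third operation puts a prescribed functional on $W_0$ into the
module generated by $m_0$. It requires a supply of units.

\begin{lem}
  \label{lem:unit}
  Let $R$ be locally matricial with a frame $(W_i,m_i)$, and let $0$ be
  one of the indices. Let $A\subseteq R$ be matricial, $(U',U)$ an
  $A$-dual pair in $(W_0,M_0)$, and $\gamma$ an $A$-automorphism of
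  $U$. Let $t\in U\otimes_kU'\subseteq M_0\otimes_kW_0$ correspond to
  $\gamma-1$, and let $q\in R$ satisfy $tq=0$. Finally, let $E$ be a
  finite set of elements from the modules $W_i$ and $M_i$ with $i\ne0$.

  There is a unit $g\in R$ that commutes with $A$, acts as $\gamma$ on
  $U$ and as the transpose of $\gamma$ on $U'$, fixes every element of
  $E$, and satisfies $gq=q$.
\end{lem}

\begin{proof}
  We first find an element $c\in R$ that acts as $t$ on $U$ and on
  $U'$, kills the $A$-submodules generated by the elements of $E$, and
  satisfies $cAq=0$. Write $t=\sum_s x_s\otimes\omega_s$ with the $x_s$
  linearly independent. As $tAq=Atq=0$, one has $\omega_sAq=0$ for all
  $s$. By additivity it suffices to find such an element for a single
  tensor $x\otimes\omega$ with $\omega Aq=0$.

  Choose $w_0\in W_0$ with $\pair{w_0}{m_0}=1$, let $\rr$ be its
  annihilator, and write $x=am_0$ and $\omega=w_0b$. The elements
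  \begin{equation}
    \label{eq:right}
    za-\pair{z}{x}w_0\quad(z\in U')\qquad\text{and}\qquad
    za\quad(z\in W_i,\ i\ne0)
  \end{equation}
  lie in $\Ker m_0=W_0\m_0$ and in $W_i=W_i\m_0$, respectively.

  Next, consider $y=dm_i\in M_i$, where either $i\ne0$, or $i=0$ and
  $\pair{w_0}{y}=0$. In both cases $w_0d$ lies in $W_0\m_i=w_0\m_i$,
  say $w_0d=w_0d'$ with $d'\in\m_i$, so $y=(d-d')m_i$ is in $\rr M_i$.
  Thus the elements
  \begin{equation}
    \label{eq:left}
    by-\pair{\omega}{y}m_0\quad(y\in U)\qquad\text{and}\qquad
    by\quad(y\in M_i,\ i\ne0)
  \end{equation}
  lie in $\rr M_0$ and $\rr M_i$, respectively. Moreover, one has
  $bAq\subseteq\rr$.

  For $i\ne0$, restrict $z$ and $y$ to the $A$-submodules generated by
  $E$. The elements in question then span finite dimensional spaces. By
  \ref{basic} there is an idempotent $e\in\m_0$ that fixes those in
  \eqref{eq:right}, and an idempotent $e'\in\rr$ that fixes, by left
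  multiplication, those in \eqref{eq:left} and in $bAq$. The elements
  $w_0(1-e)$ and $(1-e')m_0$ are non-zero, as they pair to $1$ with
  $m_0$ and $w_0$. By simplicity there are $r,r'\in R$ with
  $w_0(1-e)r=w_0$ and $r'(1-e')m_0=m_0$. Each of the elements
  \begin{equation*}
    u=(1-e)(1+re)\qquad\text{and}\qquad u'=(1+e'r')(1-e')
  \end{equation*}
  fixes both $w_0$ and $m_0$, and one has $eu=0=u'e'$. It follows that
  $auu'b$ is an element as required for $x\otimes\omega$.

  Now let $c$ be as required for $t$. Choose a separability element
  $\sum_j a_j\otimes b_j$ for $A$; that is, $\sum_j a_jb_j=1$ and
  $\sum_j da_j\otimes b_j=\sum_j a_j\otimes b_jd$ for all $d\in A$. As
  $t$ commutes with $A$, the element $d=1+\sum_j a_jcb_j$ has all the
  properties asked of $g$, except possibly invertibility. Some power of
  $d$ kills $\pi_d\in k[d]$, while $d$ maps $U$ and $U'$ bijectively to
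  themselves and fixes $q$ and the elements of $E$. Hence $\pi_d$ kills
  $U$, $U'$, $q$, and $E$, and one can take $g=d+\pi_d$.
\end{proof}

\begin{lem}
  \label{lem:step}
  Let $R$ be countable and locally matricial with a countable frame
  $(W_i,m_i)$, and let $0$ be one of the indices. For every
  $f\in W_0^*$ there is an admissible extension $R'$, isomorphic to $R$
  as an algebra, with $f\in R'm_0$.
\end{lem}

\begin{proof}
  We may assume $f\notin M_0$. As $M_0$ separates the elements of
  $W_0$, it is then infinite dimensional. Fix $x\in M_0\setminus km_0$.
  We construct an embedding of $R$ into itself under which $x$ plays
  the role of $f$.

  A \emph{stage} consists of a unit $h\in R$, a matricial subalgebra
  $A$, a finite set $F$ of indices containing $0$, and finite
  dimensional $A$-submodules $Z_i\subseteq W_i$ for $i\in F$, subject
  to the following condition. On $Y=Am_0+Af$ there is an injective
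  $A$-homomorphism $\varphi\colon Y\to M_0$ with
  \begin{equation}
    \label{eq:stage}
    \varphi(m_0)=m_0\,,\qquad \varphi(f)=h^{-1}x\,,\qquad
    \pair{z}{\varphi(y)}=\pair{z}{y}\quad(z\in Z_0,\ y\in Y)\,.
  \end{equation}
  For example, $h=1$, $A=k$, $F=\{0\}$, and $Z_0=0$ form a stage. A
  stage $(h',A',F',Z_i')$ \emph{refines} $(h,A,F,Z_i)$ if
  $A\subseteq A'$, $F\subseteq F'$, $Z_i\subseteq Z_i'$, and $h'=hg$,
  where $g$ commutes with $A$ and, for $i\in F$, fixes $m_i$ and every
  element of $Z_i$. Refinement is transitive. One can always add an
  index $i$ to $F$, with $Z_i=0$. Two more ways to refine a stage are
  needed.

  \smallskip
  \noindent
  \textbf{Claim 1.} \emph{Let $a_i\in\m_i$ be given for $i\in F$. There
    is a refinement with $h'=hg$, in which $A'$ and the $Z_i'$ contain
    prescribed finite sets, and there are idempotents $u_i\in A'$ with
    $1-u_i\in\m_i$, $a_iu_i=0$, and $gu_i=u_i$.}

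  \smallskip
  The space $Y+\varphi(Y)\subseteq W_0^*$ is finite dimensional, so
  there is a finite dimensional $A$-submodule $T\subseteq W_0$ such
  that the functionals in $Y+\varphi(Y)$ that vanish on $T$ are
  precisely those in $Am_0$. For every $i\in F$, including $i=0$, one
  has $T\subseteq W_0\m_i$. By \ref{basic} there are idempotents $u_i$
  with $1-u_i\in\m_i$, $a_iu_i=0$, and $Tu_i=0$. Choose a matricial
  subalgebra $A'$ that contains $A$, the $u_i$, and the prescribed
  elements. Choose finite dimensional $A'$-submodules
  $Z_i'\supseteq Z_i$ that contain the prescribed elements.

  Let $\varepsilon$ be an idempotent with
  $\varepsilon A'=\sum_{i\in F}Au_iA'$. The $A$-submodule
  $\varepsilon W_0^*$ contains $m_0=u_0m_0$ and vanishes on $T$, whence
  \begin{equation}
    \label{eq:meet}
    Y\cap\varepsilon W_0^*=Am_0=\varphi(Y)\cap\varepsilon W_0^*\,.
  \end{equation}
  Set $Y'=A'm_0+A'f$. Choose an $A'$-dual pair $(U',U)$ in $(W_0,M_0)$
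  such that $U$ contains $\varphi(Y)$, while $U'$ contains $Z_0'$ and
  separates the elements of $Y'$. Restriction of functionals gives an
  $A'$-homomorphism $W_0^*\to(U')^*\cong U$ that is the identity on
  $U$. Its restriction $\varphi'\colon Y'\to U$ is injective, it fixes
  $m_0$, and $\varphi'(y)$ agrees with $y$ on $Z_0'$. As $\varphi'$ is
  injective and commutes with $\varepsilon$, it follows from
  \eqref{eq:meet} that
  \begin{equation*}
    \varphi'(Y)\cap\varepsilon U=Am_0=\varphi(Y)\cap\varepsilon U\,.
  \end{equation*}
  Both $\varphi$ and $\varphi'$ are the identity on $Am_0$. Therefore,
  there is an injective $A$-homomorphism
  $\sigma\colon\varepsilon U+\varphi'(Y)\to U$ that is the identity on
  $\varepsilon U$ and sends $\varphi'(y)$ to $\varphi(y)$ for $y\in Y$.
  For the surjection $p\colon U\to Z_0^*$ one has $p\sigma=p$ on the
  domain of $\sigma$. By Lemma~\ref{lem:linear}, the map $\sigma$
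  extends to an $A$-automorphism $\gamma$ of $U$ with $p\gamma=p$. That
  is, the transpose of $\gamma$ fixes $Z_0$ pointwise.

  Since $(\gamma-1)\varepsilon=0$ holds on $U$, Lemma~\ref{lem:unit}
  applies with $q=\varepsilon$. Let $E$ consist of $m_i$ and a basis of
  $Z_i$ for $i\in F\setminus\{0\}$. The resulting unit $g$ satisfies
  $gu_i=u_i$, because $u_i\in\varepsilon A'$; in particular, it fixes
  $m_0$. Finally, one has $\varphi'(f)=g^{-1}\varphi(f)=(hg)^{-1}x$, so
  $\varphi'$ satisfies \eqref{eq:stage} for $(hg,A',F,Z_i')$.

  \smallskip
  \noindent
  \textbf{Claim 2.} \emph{For $i\in F$ and $w\in W_i$ there is a
    refinement with $wh'\in Z_i'$.}

  \smallskip
  For $i\ne0$ one only has to enlarge $Z_i$. Assume $i=0$, and set
  $X=Z_0+whA$. The two surjections $W_0\to Y^*$ given by pairing with
  $y$ and with $\varphi(y)$ agree on $Z_0$. By Lemma~\ref{lem:linear}
  there is an $A$-automorphism $\sigma$ of $W_0$ that is the identity
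  on $Z_0$ and satisfies
  \begin{equation*}
    \pair{\sigma(z)}{y}=\pair{z}{\varphi(y)}\qquad(z\in W_0,\ y\in Y)\,.
  \end{equation*}
  Choose an $A$-dual pair with $X+\sigma(X)\subseteq U'$ and $m_0\in U$.
  Apply Lemma~\ref{lem:linear} with both surjections equal to
  $U'\to(Am_0)^*$. It extends $\sigma|_X$ to an $A$-automorphism of
  $U'$ whose transpose $\gamma$ fixes $m_0$. Let $g$ be given by
  Lemma~\ref{lem:unit}, with $q=0$ and $E$ as above. Set $h'=hg$ and
  $Z_0'=Xg$, and leave the other data unchanged. For $z\in X$ and
  $y\in Y$ one has
  \begin{equation*}
    \pair{zg}{g^{-1}\varphi(y)}=\pair{z}{\varphi(y)}=\pair{zg}{y}\,,
  \end{equation*}
  so $g^{-1}\varphi$ satisfies \eqref{eq:stage} for the new data. This
  proves Claim~2.

  \smallskip
  The algebra $R$, the index set, and the modules $W_i$ are countable.
  The claims thus yield a sequence of stages, each refining the
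  previous one, with the following properties.
  \begin{itemize}
  \item[(a)] Every index eventually lies in $F$, every element of $R$
    in $A$, and every element of $W_i$ in $Z_i$.
  \item[(b)] For every $w\in W_i$ there is a stage with $wh\in Z_i$.
  \item[(c)] Let $m_i'$ be the common value of $hm_i$ at the stages
    with $i\in F$. For every $a\in\ann_R(m_i')$ there are a stage and
    an idempotent $u\in A$ with $1-u\in\m_i$ and $ahu=0$.
  \end{itemize}
  To obtain (c), apply Claim~1 with $a_i=ah$, and note that
  $ahgu_i=ahu_i=0$.

  Define $\theta\colon R\to R$ and $\tau_i\colon W_i\to W_i$ by
  \begin{equation*}
    \theta(a)=hah^{-1}\qquad\text{and}\qquad\tau_i(z)=zh^{-1}\,,
  \end{equation*}
  computed at any stage with $a\in A$ and $z\in Z_i$, respectively. By
  the definition of refinement, these values do not depend on the
  stage. The map $\theta$ is an injective algebra homomorphism, and the
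  map $\tau_i$ is linear and injective with
  $\tau_i(za)=\tau_i(z)\theta(a)$. By (b) it is also surjective. For
  all $z$ in $W_i$ and $W_0$, respectively, one has
  \begin{equation}
    \label{eq:transport}
    \pair{\tau_i(z)}{m_i'}=\pair{z}{m_i}\qquad\text{and}\qquad
    \pair{\tau_0(z)}{x}=\pair{z}{f}\,,
  \end{equation}
  the second equality by \eqref{eq:stage}. The first one shows that
  $\theta(\m_i)$ kills $m_i'$. Conversely, for $a$ and $u$ as in (c)
  one has $a\theta(u)=0$, so $a=a\theta(1-u)$. Thus
  $\ann_R(m_i')=R\theta(\m_i)$ holds. This left ideal is maximal, as
  $m_i'$ is a non-zero element of the simple module $M_i$.

  Let $R'$ be a copy of $R$, in which $R$ is embedded by $\theta$, and
  let it act on $W_i$ by $z\cdot r=\tau_i^{-1}(\tau_i(z)r)$. By the
  above, this is an admissible extension. Since $x$ belongs to
  $M_0=Rm_0'$, it follows from \eqref{eq:transport} that $f$ belongs to
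  $R'm_0$.
\end{proof}

\begin{ipg}
  Jensen's principle $\diamondsuit$ asserts that there are sets
  $S_\alpha\subseteq\alpha$ for $\alpha<\omega_1$ such that, for every
  $S\subseteq\omega_1$, the set $\{\alpha\mid S\cap\alpha=S_\alpha\}$
  meets every closed unbounded subset of $\omega_1$. It holds in the
  constructible universe, and it implies $2^{\aleph_0}=\aleph_1$; see
  \cite[chs.~II and VI]{Ku}.
\end{ipg}

\begin{thm}
  \label{thm:main}
  Assume $\diamondsuit$. Every countable prime locally matricial
  algebra $R_0$ is a subalgebra of a prime locally matricial algebra
  $R$ of cardinality $\aleph_1$ such that every simple left $R$-module
  is injective and has non-zero annihilator.
\end{thm}

\begin{proof}
  We construct a chain of countable prime locally matricial algebras
  $R_\alpha$ for $\alpha<\omega_1$, each with a countable frame
  $\mathcal F_\alpha$. Start with $R_0$ and the empty frame, and take
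  unions at limit ordinals; see \ref{frames}. Each successor step adds
  infinitely many elements, so we can arrange that the underlying set
  of $R_\alpha$ is the ordinal $\omega\cdot(1+\alpha)$.

  At most one point, denoted $(W_\alpha,m_\alpha)$, is introduced at
  step $\alpha$. The space $W_\alpha$ is countable, and we fix at that
  step an enumeration
  $W_\alpha^*=\{f_{\alpha,\xi}\mid\xi<\omega_1\}$, allowing
  repetitions. The passage from $R_\alpha$ to $R_{\alpha+1}$ has three
  parts.
  \begin{itemize}
  \item[(1)] Suppose that $S_\alpha$ is a maximal left ideal of
    $R_\alpha$, that it is not finitely generated, and that
    $WS_\alpha=W$ holds for every $(W,m)$ in $\mathcal F_\alpha$. The
    last condition says that $R_\alpha/S_\alpha$ does not embed in any
    $W^*$. By Lemma~\ref{lem:point} one can then enlarge the frame by a
    point $(W_\alpha,m_\alpha)$ such that $m_\alpha$ has annihilator
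    $S_\alpha$. In all other cases, leave the frame unchanged.
  \item[(2)] Apply Lemma~\ref{lem:step} countably many times, and take
    the union. This gives a countable prime admissible extension in
    which $f_{\beta,\xi}$ is a multiple of $m_\beta$, for every point
    $(W_\beta,m_\beta)$ of the frame and every $\xi\le\alpha$.
  \item[(3)] Apply Lemma~\ref{lem:ideal}. This gives $R_{\alpha+1}$,
    with a non-zero ideal $I_\alpha$ that meets $R_\alpha$ trivially and
    kills every $W_\beta$ in the frame.
  \end{itemize}

  The union $R$ of the chain is prime and locally matricial, and its
  underlying set is $\omega_1$. For every point $(W_\alpha,m_\alpha)$
  that was introduced, $\ann_R(m_\alpha)=RS_\alpha$ is a maximal left
  ideal, and (2) yields $Rm_\alpha=W_\alpha^*$. Thus the module
  $W_\alpha^*$ is simple. It is injective by \ref{basic}, and by (3) it
  is killed by $I_\alpha\ne0$. It remains to show that every simple
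  left module is isomorphic to one of these.

  First we note that no maximal left ideal of $R$ is finitely
  generated. Otherwise, there is an idempotent $e$ such that $Re$ is
  simple, and then $eRe=ke$ holds. Choose $\alpha$ with
  $e\in R_\alpha$. As $R_{\alpha+1}$ is prime, one has
  $0\ne eI_\alpha e\subseteq I_\alpha\cap ke$, which contradicts
  $I_\alpha\cap R_\alpha=0$.

  Now let $\n$ be a maximal left ideal of $R$. If $W_\beta\n\ne W_\beta$
  holds for some $\beta$, then a non-zero element of $W_\beta^*$ is
  killed by $\n$, and so $R/\n\cong W_\beta^*$. Assume, towards a
  contradiction, that $W_\beta\n=W_\beta$ holds for all $\beta$. Choose
  \begin{itemize}
  \item for each $a\in R\setminus\n$, an element $b$ with $1-ba\in\n$;
  \item for each idempotent $e\in\n$, an element $a\in\n$ with
    $a\ne ae$;
  \item for each $w\in W_\beta$, an element $e\in\n$ with $we=w$.
  \end{itemize}
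  The algebras $R_\alpha$ and the modules $W_\beta$ are countable, so
  there is a closed unbounded set of ordinals $\alpha$ such that
  $R_\alpha$ has underlying set $\alpha$ and contains the choices made
  for all elements of $R_\alpha$ and of $W_\beta$ with $\beta<\alpha$.
  By $\diamondsuit$, one of these ordinals satisfies
  $S_\alpha=\n\cap R_\alpha$. For this $\alpha$ the three conditions in
  (1) hold, so a point $(W_\alpha,m_\alpha)$ was introduced. The
  maximal left ideal $RS_\alpha=\ann_R(m_\alpha)$ is contained in $\n$
  and hence equal to it. This gives
  $W_\alpha\n\subseteq\Ker m_\alpha\ne W_\alpha$, a contradiction.
\end{proof}

The Main Theorem is the case $R_0=k$.

\section{Cardinality}

\noindent
The ring in Theorem~\ref{thm:main} is as small as a counterexample to
Fisher's question can be. In this section we work in ZFC, and rings are
not assumed to be regular. We use one known property of V-rings.

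\begin{ipg}
  \label{units}
  Let $R$ be a left V-ring, $L$ a left ideal, and $a\notin L$. A map
  from $(Ra+L)/L$ onto a simple module extends to $R/L$, so some
  maximal left ideal $\m$ contains $L$ but not $a$; see \cite{MV}. In
  particular, every non-zero element acts non-trivially on some simple
  left module. Moreover, every $a\in R$ belongs to $RaRa$. If not, then
  take $L=RaRa$ and write $1=ra+y$ with $y\in\m$, to get the
  contradiction $a=ara+ay\in\m$. Thus there is an element $u\in RaR$
  with $ua=a$.
\end{ipg}

The next proof combines an argument of Fisher and Snider~\cite{FiSn}
on countable families of ideals with a counting argument of the kind
used by Farkas and Snider~\cite{FaSn} for group algebras.

\begin{thm}
  \label{thm:size}
  A prime left V-ring of cardinality less than $2^{\aleph_0}$ is left
  primitive.
\end{thm}

\begin{proof}
  Let $R$ be a prime left V-ring that is not left primitive; we find a
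  simple module with at least $2^{\aleph_0}$ elements.

  Given $b\ne0$, choose a simple left module whose annihilator $P$ does
  not contain $b$. As $P$ is non-zero and $R$ is prime, there is a
  non-zero $c\in bP$, and by \ref{units} there is a $u\in P$ with
  $uc=c$. The element $t=1-u$ satisfies $tc=0$ and $tb\ne0$. Iterating
  this from $b_1=1$, one gets elements $b_n$ and $t_n$ with
  \begin{equation*}
    t_nb_n\ne0\qquad\text{and}\qquad t_jb_n=0\ \text{ for } j<n\,.
  \end{equation*}

  Set $J_n=Rt_nb_nR$ and $c_0=1$. Choose non-zero elements
  $c_n\in c_{n-1}J_n$ and elements $u_n\in J_n$ with $u_nc_n=c_n$. For
  $j\le n$ one has $(1-u_j)c_n=0$, so the elements $1-u_j$ lie in a
  maximal left ideal $\m$. No $J_n$ annihilates the simple module
  $M=R/\m$, so there are elements $x_n\in b_nM$ with $t_nx_n\ne0$.

  Set $L=\sum_jRt_j$. Each element of $L$ kills $x_n$ for $n\gg0$, so
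  every set $S$ of positive integers defines a homomorphism $L\to M$ by
  $a\mapsto\sum_{n\in S}ax_n$. If $n$ is the least integer that belongs
  to exactly one of two such sets, then the corresponding maps differ
  at $t_n$. As $M$ is injective, each of these $2^{\aleph_0}$ maps is
  given by an element of $M$.
\end{proof}

\begin{cor}
  If ZFC is consistent, then the statement that every prime left V-ring
  of cardinality $\aleph_1$ is left primitive is independent of ZFC.
  The same is true for its restriction to von Neumann regular rings.
\end{cor}

\begin{proof}
  By Theorem~\ref{thm:size} both statements hold if
  $2^{\aleph_0}>\aleph_1$, and by Theorem~\ref{thm:main} both fail under
  $\diamondsuit$. Each of these hypotheses is consistent relative to
  ZFC; see~\cite{Ku}.
\end{proof}

\end{document}
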